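\documentclass[11pt, oneside]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\Sg{{\Sigma_g}}
\newcommand\Tg{\mathcal{T}_g}
\newcommand\WP{\omega_{\mathrm{WP}}}
\newcommand\ABGtr{\omega^{\mathrm{trace}}_{\mathrm{ABG}}}
\newcommand\ol{\overline}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}

\title{A short proof of Wolpert's formula for the Weil-Petersson
symplectic form by moving frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two first variations of a hyperbolic metric on a closed surface determine a
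$2$-form on the surface. We integrate it for two choices of representatives
of a pair of tangent vectors of the Teichm\"uller space. Harmonic
representatives give the Weil-Petersson symplectic form. Representatives
which are symmetric on each pair of pants give
$\sum_k d\tau_k\wedge dl_k$. This proves Wolpert's formula, with its constant,
from the Hermitian definition of the form. We do not assume the K\"ahler
property, the twist-length duality or Goldman's theorem.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $\Sg$ be a closed oriented surface of genus $g\geq 2$, and $\Tg$ its
Teichm\"uller space. A pants decomposition $\{\delta_k\}_{k=1}^{3g-3}$ of $\Sg$
provides $\Tg$ with the Fenchel-Nielsen coordinates $(l_k,\tau_k)_{k=1}^{3g-3}$.
By a theorem of Wolpert \cite{W1,W2,W3}, they are Darboux coordinates for the
Weil-Petersson symplectic form:
\begin{equation}\label{eq:W}
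\WP=\sum_{k=1}^{3g-3}d\tau_k\wedge dl_k .
\end{equation}

We prove \eqref{eq:W} by evaluating one integral in two ways. The integrand is
a $2$-form $\Omega$ on $\Sg$ built from two variations of a hyperbolic metric.
For harmonic variations its integral is the left-hand side of \eqref{eq:W}.
Every tangent vector is also represented by a variation which is explicit on a
collar of each $\delta_k$ and invariant under the reflection of each pair of
pants. For such variations the pairs of pants contribute nothing, because a
reflection reverses the orientation. The collar of $\delta_k$ contributes
$d\tau_k\wedge dl_k$, because $\cosh^2r-\sinh^2r=1$. The two integrals agree by
Stokes' theorem.

Wolpert's proof has three steps. The twist-length duality determines every
coefficient of $\WP$ except those of $dl_j\wedge dl_k$. The closedness of $\WP$,
due to Ahlfors \cite{Ah}, reduces these to surfaces without twists. A reflection
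of the whole surface then shows that they vanish. Axelsson and Schumacher
\cite{AS} reprove the first step and retain the others. More recent proofs work
with the Atiyah-Bott-Goldman form \cite{AB,G} on the moduli space of flat
connections, which is a multiple of $\WP$ by Goldman's theorem \cite{G}.
Kawazumi \cite{K} localizes this form near the curves $\delta_k$ by means of an
explicit groupoid cocycle and cellular approximations of the diagonal, and
finds the multiple through the Shimura isomorphism. Alekseev and Meinrenken
\cite[Theorem 8.3]{AM} use coframes and collars to prove the formula for the
Atiyah-Bott form, allowing an ideal boundary. Ablondi \cite{Ab} quotes Goldman's
theorem, reproves the duality, and avoids the closedness by constructing an
involution of the twisted cohomology from the reflections of the pairs of pants.

Several ingredients below come from this literature. The form $\Omega$ is the
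Atiyah-Bott integrand written in a moving frame, as in \cite{SSS,AM}, and
Lemma \ref{lem:exact} is its gauge invariance. Proposition \ref{prop:WP} is a
version of Goldman's theorem, and our proof of it is close in spirit to that of
Bonsante and Seppi \cite{BS}. The computation on a collar appears in Saad,
Shenker and Stanford \cite[\S3.3.2]{SSS}, with a step function in place of our
cut-off function. The use of a reflection is due to Wolpert, and its use on each
pair of pants separately is found in \cite{Ab}. The simplification comes from
averaging the variation of the metric over the reflections
(Lemma \ref{lem:sym}), so that they preserve the integrand itself. All the
coefficients of \eqref{eq:W} then come out of one computation, at an arbitrary
point of $\Tg$. The duality and the closedness become consequences, and neither
holonomy cocycles nor twisted cohomology enter the proof.

In \S1 we define $\Omega$ and prove the exactness needed for Stokes' theorem.
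In \S2 we construct the symmetric variations. The two evaluations are carried out
in \S3. The appendix, \S4, which the proof does not use, recovers the relation
$\WP=2\ABGtr$ of \cite{K}.

\medskip
\noindent
{\bf The tangent space and the normalization of $\WP$}: We regard $\Tg$ as the
space of hyperbolic metrics on $\Sg$ modulo diffeomorphisms isotopic to the
identity, and use the following standard description of its tangent spaces
\cite[Chapter 7]{IT}, \cite{T}. Each $v\in T_{[m]}\Tg$ is the velocity of a
smooth path $m_t$ of hyperbolic metrics with $m_0=m$. Take a local holomorphic
coordinate $z=x+iy$ with $m=|dz|^2/y^2$. Then $m_t$ is conformal to
$|dz+(t\mu+O(t^2))d\ol z|^2$, and $v$ is identified with the class of the
Beltrami differential $\mu$ modulo the differentials $\ol\partial X$ of smooth
vector fields $X$. The class contains a unique {\it harmonic} element
$\mu=y^2\ol\phi$, where $\phi\,dz^2$ is a holomorphic quadratic differential. If
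$\mu$ and $\mu'$ are the harmonic representatives of $v$ and $v'$, then by
definition
\begin{equation}\label{eq:defWP}
\WP(v,v')=-2\im\int_\Sg\mu\,\ol{\mu'}\,dA,
\end{equation}
where $dA$ is the area form of $m$. This is the normalization of \cite{W2} and
\cite[\S6.1]{K}. A dot denotes the derivative at $t=0$.

\section{The $2$-form associated with two variations}

Fix a hyperbolic metric $m$ on $\Sg$. A {\it coframe} is a locally defined
complex $1$-form $\theta$ with $m=|\theta|^2$ and
$dA=\frac i2\theta\wedge\ol\theta$. Every complex $2$-form equals
$i\beta\wedge\theta$ for a unique real $1$-form $\beta$. So the first of Cartan's
structure equations
\begin{equation}\label{eq:str}
d\theta+i\kappa\wedge\theta=0,\qquad d\kappa=\frac i2\,\theta\wedge\ol\theta
\end{equation}
defines a real $1$-form $\kappa$. The second says that the curvature is $-1$.
For example, $\theta=dz/y$ gives $\kappa=dx/y$. In the trivialization $\theta$ of
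$T\Sg$, the Levi-Civita connection $\nabla$ is $D:=d+i\kappa\wedge{}$, and the
complex structure $J$ is the multiplication by $i$.

For a section $B$ of $\mathrm{End}_{\bR}(T\Sg)$, let $h_B$ be the symmetric tensor
with $h_B(w,w)=2m(Bw,w)$. It determines $B$ up to a term $fJ$, where $f$ is a
real function. We call $B$ a {\it variation} if $h_B=\dot m$ for a smooth path
$m_t$ of hyperbolic metrics with $m_0=m$, and we say that $B$ {\it represents}
the velocity of $[m_t]$. We call $B$ {\it trivial} if $B=\nabla X+fJ$ for a
vector field $X$ and a real function $f$ on $\Sg$. Since $h_{\nabla X}=L_Xm$,
adding a trivial section to a variation amounts to pulling $m_t$ back by the
flow of $X$. The sum is therefore a variation representing the same vector.

To any section $B$ we attach a complex $1$-form $\alpha$ and a real $1$-form
$\beta$ by
\begin{equation}\label{eq:ab}
\alpha=\theta\circ B,\qquad D\alpha+i\beta\wedge\theta=0 .
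\end{equation}
Suppose $B$ is a variation, and extend $\theta$ to coframes $\theta_t$ of $m_t$.
Then $\dot\theta=\alpha+if\theta$ for some real $f$. Replacing $\theta_t$ by
$e^{-itf}\theta_t$, we get $\dot\theta=\alpha$. Differentiation of \eqref{eq:str}
now gives $\beta=\dot\kappa$ and
\begin{equation}\label{eq:db}
d\beta=\re(i\theta\wedge\ol\alpha).
\end{equation}

\begin{dfn}
For two sections $B$ and $B'$, with forms $(\alpha,\beta)$ and $(\alpha',\beta')$,
we put
$$
\Omega(B,B'):=\re(\alpha\wedge\ol{\alpha'})-\beta\wedge\beta' .
$$
\end{dfn}

This is bilinear and antisymmetric in $B$ and $B'$. If $\theta$ is replaced by
$e^{i\varphi}\theta$, then $(\kappa,\alpha,\beta)$ becomes
$(\kappa-d\varphi,e^{i\varphi}\alpha,\beta)$. If we reverse the orientation and
replace $\theta$ by $\ol\theta$, it becomes $(-\kappa,\ol\alpha,-\beta)$. Hence
$\Omega(B,B')$ is a $2$-form on the whole of $\Sg$, and does not depend on the
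orientation. In particular,
\begin{equation}\label{eq:nat}
\sigma^*\Omega(B,B')=\Omega(\sigma^*B,\sigma^*B')
\end{equation}
for every isometry $\sigma$ between subsurfaces, including those which reverse
the orientation.

\begin{lem}\label{lem:exact}
If $B$ is trivial and $B'$ is a variation, then $\Omega(B,B')$ is exact.
\end{lem}
\begin{proof}
Let $B=\nabla X+fJ$ and $\xi=\theta(X)$, so that $\alpha=D\xi+if\theta$. By
\eqref{eq:str} we have $D\alpha=i\xi\,dA+i\,df\wedge\theta$. Since
$\re(i\xi\ol\theta)\wedge\theta=-\xi\,dA$, this gives
$\beta=\re(i\xi\ol\theta)-df$. The equations \eqref{eq:ab} and \eqref{eq:db} for
$B'$ yield, respectively,
\begin{align*}
d\re(\xi\,\ol{\alpha'})
&=\re(D\xi\wedge\ol{\alpha'})-\re(i\xi\ol\theta)\wedge\beta',\\
d(f\beta')&=\re(if\theta\wedge\ol{\alpha'})+df\wedge\beta' .
\end{align*}
The sum of the right-hand sides is $\Omega(B,B')$, and the $1$-form
$\re(\xi\,\ol{\alpha'})+f\beta'$ is independent of the coframe.
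\end{proof}

\section{The Fenchel-Nielsen coordinates and symmetric variations}

Realize the curves $\delta_k$ as geodesics of $m$, and orient them. Each of the
resulting pairs of pants is cut into two isometric right-angled hexagons by its
three {\it seams}, the common perpendiculars of its boundary components
\cite[Chapter 3]{Bu}. Exchanging the hexagons is an isometric involution, the
{\it reflection}. It reverses the orientation and preserves each boundary
component. The coordinate $l_k$ is the length of $\delta_k$. Choose the foot of a
seam on each side of $\delta_k$. As in \cite[\S2]{K}, the coordinate $\tau_k$ is a
continuous real lift of the oriented distance along $\delta_k$ from the left foot
to the right foot. Other choices of feet or lift add an integer multiple of
$l_k/2$ to $\tau_k$, which does not affect $d\tau_k\wedge dl_k$.

Let $(r,s)$ be the Fermi coordinates along $\delta_k$. Here $r$ is the signed
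distance from $\delta_k$, positive on the right, and $s\in\bR/l_k\bZ$ is the arc
length from the left foot. They are positively oriented, and
$m=dr^2+\cosh^2r\,ds^2$. Fix $\varepsilon>0$ so small that the collars
$C_k=\{|r|\leq2\varepsilon\}$ are embedded and disjoint. Fix a smooth function
$\chi(r)$ equal to $0$ for $r\leq-\varepsilon$ and to $1$ for $r\geq\varepsilon$,
and define a coordinate $u\in\bR/\bZ$ on $C_k$ by
$$
s=l_ku+\tau_k\chi(r).
$$
See Figure \ref{fig:collar}. On $C_k$ the equations \eqref{eq:str} hold with
\begin{equation}\label{eq:collar}
\theta=dr+i\cosh r\;\eta,\qquad \kappa=\sinh r\;\eta,\qquad
\eta:=ds=l_k\,du+\tau_k\,d\chi .
\end{equation}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[black!10] (-1,0) rectangle (1,3);
\draw (-2,0) -- (-2,3);
\draw (2,0) -- (2,3);
\draw[thick,->] (0,0) -- (0,3.2) node[above] {$\delta_k$};
\draw[thick] (-3.6,0.7) node[left] {\small seam, $s=0$} -- (0,0.7);
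\draw[thick] (0,2.3) -- (3.6,2.3) node[right] {\small seam, $s=\tau_k$};
\draw[thick,dashed] (-1,0.7) to[out=0,in=180] (1,2.3);
\fill (0,0.7) circle (2pt) (0,2.3) circle (2pt);
\node[below] at (-2,0) {\small $-2\varepsilon$};
\node[below] at (-1,0) {\small $-\varepsilon$};
\node[below] at (1,0) {\small $\varepsilon$};
\node[below] at (2,0) {\small $2\varepsilon$};
\node at (-2.9,2.3) {$P$};
\node at (2.9,0.7) {$P$};
\end{tikzpicture}
\end{center}
\caption{The collar $C_k$. The dashed curve $u=0$ joins the two seams.}
\label{fig:collar}
\end{figure}

Let $P$ be the complement in $\Sg$ of the $3g-3$ annuli $\{|r|<\varepsilon\}$. It
is a disjoint union of $2g-2$ pairs of pants, and the reflections restrict to an
orientation-reversing isometric involution $\sigma$ of $P$. The reflection is
$s\mapsto-s$ on the left of $\delta_k$ and $s\mapsto2\tau_k-s$ on the right. Hence
\begin{equation}\label{eq:sigma}
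\sigma(r,u)=(r,-u)\quad\text{on }P\cap C_k,
\end{equation}
whatever the values of $l_k$ and $\tau_k$ are.

\begin{lem}\label{lem:sym}
Every $v\in T_{[m]}\Tg$ is represented by a variation $B$ with the following
properties.\par
{\rm (i)} $\sigma^*B=B$ on $P$.\par
{\rm (ii)} On each $C_k$, with respect to the coframe \eqref{eq:collar},
$$
\alpha=i\cosh r\;\eta_v,\qquad\beta=\sinh r\;\eta_v,\qquad
\text{where }\ \eta_v:=dl_k(v)\,du+d\tau_k(v)\,d\chi .
$$
\end{lem}
\begin{proof}
Take a path $m_t$ with velocity $v$, and repeat the construction above for $m_t$,
$|t|\ll1$, with the same $\varepsilon$ and $\chi$. The collar coordinates and the
reflections depend smoothly on $t$. Indeed, the exponential map at a fixed point
gives locally isometric coverings $\mathbb{H}\to(\Sg,m_t)$ from the hyperbolic
plane which are smooth in $t$. The deck transformations, their axes, the common
perpendiculars of disjoint axes and the reflections in these perpendiculars are
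then smooth in $t$ as well.

By the isotopy extension theorem, we may pull $m_t$ back by an isotopy starting at
the identity so that the collars $C_k$ and their coordinates $(r,u)$ do not depend
on $t$. Then $P$ does not depend on $t$ either. On $C_k$ the metric $m_t$ has the
coframe $\theta_t$ given by \eqref{eq:collar} with $l_k([m_t])$ and
$\tau_k([m_t])$.

Let $\sigma_t\colon P\to P$ be the involution for $m_t$, and let $Y$ be the
velocity of $\sigma_t\circ\sigma$ at $t=0$. By \eqref{eq:sigma}, the vector field
$Y$ vanishes on each $P\cap C_k$, so it extends by zero to $\Sg$. Differentiating
$(\sigma_t\circ\sigma)^*m_t=\sigma^*m_t$, we obtain $\dot m+L_Ym=\sigma^*\dot m$
on $P$. Thus the tensor
$$
h:=\dot m+\tfrac12L_Ym
$$
equals $\dot m$ on the collars, and equals the $\sigma$-invariant tensor
$\frac12(\dot m+\sigma^*\dot m)$ on $P$. Any $B$ with $h_B=h$ is a variation
representing $v$.

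On $C_k$ define $B$ by $\theta\circ B=\dot\theta$. Then $h_B=h$ and
$\beta=\dot\kappa$ there, so (ii) is the derivative of \eqref{eq:collar}. On
$P\cap C_k$ we have $d\chi=0$, so $B$ is the diagonal matrix
$\mathrm{diag}(0,dl_k(v)/l_k)$ in the orthonormal coframe
$(\re\theta,\im\theta)$. In particular it is self-adjoint there. Hence it extends
over $P$ as the unique self-adjoint section with $h_B=h$. This section is
$\sigma$-invariant, since $m$ and $h$ are.
\end{proof}

\section{The Weil-Petersson symplectic form}

We first evaluate the integral of $\Omega$ on harmonic representatives.

\begin{prop}\label{prop:WP}
If variations $B$ and $B'$ represent $v$ and $v'\in T_{[m]}\Tg$, then
$$
\WP(v,v')=\int_\Sg\Omega(B,B').
$$
\end{prop}
\begin{proof}
Use the coframe $\theta=dz/y$, and write $\alpha=a\theta+\mu\ol\theta$. Then $a$ is
a complex function on $\Sg$. Since $\dot\theta=\alpha$, the coefficient $\mu$ is
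the Beltrami differential of the path $m_t$. Adding $\nabla X$ to $B$ adds
$\ol\partial X$ to $\mu$, and adding $fJ$ adds $if$ to $a$. By
Lemma \ref{lem:exact} and Stokes' theorem, neither operation changes the integral.
So we may assume that $\mu=y^2\ol\phi$ is harmonic and $a$ is real, and likewise
for $B'$.

Since $\kappa=dx/y$ and $\phi$ is holomorphic, we have
$$
D(\mu\ol\theta)=D(y\ol\phi\,d\ol z)=\ol\phi\,(dy+i\,dx)\wedge d\ol z=0 .
$$
Hence $D\alpha=da\wedge\theta=-i\,({*da})\wedge\theta$, where $*$ is the Hodge
star. In other words, $\beta=*da$. Similarly $\beta'=*da'$, so that
$\beta\wedge\beta'=da\wedge da'$. Moreover
$\alpha\wedge\ol{\alpha'}=-2i\,(aa'-\mu\ol{\mu'})\,dA$. Therefore
$$
\Omega(B,B')=-2\im(\mu\ol{\mu'})\,dA-da\wedge da' .
$$
The last term is exact, and the proposition follows from \eqref{eq:defWP}.
\end{proof}

The evaluation on symmetric representatives completes the proof.

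\begin{thm}[Wolpert]
For every $g\geq2$ and every pants decomposition of $\Sg$, the formula
\eqref{eq:W} holds on the whole of $\Tg$.
\end{thm}
\begin{proof}
Represent $v,v'\in T_{[m]}\Tg$ by variations $B,B'$ as in Lemma \ref{lem:sym},
and put $\Omega=\Omega(B,B')$. On $P$ we have $\sigma^*\Omega=\Omega$ by (i) and
\eqref{eq:nat}. Since $\sigma$ reverses the orientation,
$$
\int_P\Omega=-\int_P\sigma^*\Omega=-\int_P\Omega,\qquad\text{so}\quad\int_P\Omega=0 .
$$
On $C_k$, the property (ii) gives
$$
\Omega=(\cosh^2r-\sinh^2r)\,\eta_v\wedge\eta_{v'}
=\bigl(d\tau_k(v)\,dl_k(v')-dl_k(v)\,d\tau_k(v')\bigr)\,d\chi\wedge du .
$$
The integral of $d\chi\wedge du$ over the annulus $\{|r|<\varepsilon\}$ is $1$.
These annuli make up the complement of $P$, so Proposition \ref{prop:WP} yields
\[
\WP(v,v')=\sum_{k=1}^{3g-3}(d\tau_k\wedge dl_k)(v,v').\qedhere
\]
\end{proof}

In particular, $\WP$ is closed, and the twist-length duality
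$\WP(\partial/\partial\tau_k,\,\cdot\,)=dl_k$ holds.

\section{Appendix: The Atiyah-Bott-Goldman form}

Let $\ABGtr$ be the form given by the cup product on
$H^1(\Sg;\mathfrak{sl}_2(\bR)_{\mathrm{Ad}})$ and the trace form, as in \cite{K}.
We may replace $\mathfrak{sl}_2(\bR)$ by its conjugate $\mathfrak{su}(1,1)$, since
conjugation preserves the trace form. Identify $PSU(1,1)$ with the oriented
orthonormal frame bundle of the Poincar\'e disk. The frame dual to a coframe
$\theta$ pulls the Maurer-Cartan form back to
$$
\cA=\frac12\begin{pmatrix}i\kappa&\theta\\ \ol\theta&-i\kappa\end{pmatrix}.
$$
By left invariance, it suffices to check this at the center of the disk. So on
$\Sg$ the local forms $\cA$ define a flat connection whose holonomy is that of $m$.

Given a path $m_t$, write $m_t=m(E_t\,\cdot\,,E_t\,\cdot\,)$ with $E_t$ positive and
self-adjoint, and use the coframes $\theta\circ E_t$. Their transition functions
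do not depend on $t$. Hence $\dot\cA$ is a de Rham representative of the velocity
of the holonomy. It is obtained from $\cA$ by replacing $(\theta,\kappa)$ with the
forms $(\alpha,\beta)$ of the variation $B=\dot E$. For two paths we find
$$
2\,\mathrm{trace}(\dot\cA\wedge\dot\cA')
=\re(\alpha\wedge\ol{\alpha'})-\beta\wedge\beta'=\Omega(B,B').
$$
Proposition \ref{prop:WP} therefore gives $\WP=2\ABGtr$, which is Goldman's
theorem with the constant found in \cite[Proposition 6.1]{K}.

\end{document}
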